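\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\begin{document}

\title{On exact rate of convergence for infinite server Erlang--Sevastyanov's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exact exponent of polynomial convergence in total variation is found for the infinite server Erlang--Sevastyanov system with any stable sequence of arrival rates and with service times of finite or infinite variance, under bounds on the service intensity. For subcritical arrival rates no intensity is needed, and the distance to stationarity is found asymptotically, constant included.
\end{abstract}

\section{Introduction}

Erlang's formulae describe a telephone system in equilibrium. Sevastyanov \cite{Seva} proved that they hold for every service distribution with a finite mean and that equilibrium is approached in total variation. Infinitely many servers were treated in \cite{Ve77}. The stationary number of customers depends on the service distribution only through its mean. The speed of convergence has no such insensitivity, and it is the subject of this paper.

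Exponential bounds were obtained in \cite{KV}, and polynomial ones by Veretennikov \cite{Ve14}. Let $\lambda_n$ be the arrival rate when $n$ servers are busy, let $\Lambda=\sup_{n\ge1}\lambda_n/n$, and let the service intensity $h$ satisfy
\begin{equation}\label{ash}
h(t)\ge \frac{C_0}{1+t}\quad (t\ge0), \qquad \sup_t h(t)<\infty .
\end{equation}
The main theorem of \cite{Ve14} states that for $C_0>2(1+2\Lambda)$ the distance to stationarity is $O(t^{-k-1})$ with a small $k>0$. Larger $k$ require $C_0$ to grow exponentially in $k$. This was extended in \cite{Ve17} to intensities depending on the whole state, and finding rates without assumptions on intensities was named there as an open problem. For \emph{bounded} arrival intensities, Zverkina obtained computable polynomial bounds by comparison with $M/G/\infty$, for $C_0>2$ in \cite{Z18} and under moment conditions in \cite{Z20}. All these results are upper bounds.

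Our goal is the true rate. For subcritical arrival rates, which include those of \cite{Ve14}, we find the asymptotics of the distance for every service distribution with a subexponential integrated tail. In particular, under (\ref{ash}) the right condition is $C_0>1+\Lambda$ and the right rate is $t^{-(C_0-1)}$. We then keep (\ref{ash}), with any $C_0>0$, and allow \emph{all} arrival rates for which Sevastyanov's distribution exists. For service times with a power tail we find the exact exponent. When their variance is infinite, it may be strictly smaller both than the exponent of the integrated tail and than the exponent for light-tailed service.

Several tools are borrowed. Domination by a branching process is standard for Hawkes processes \cite{HO}, \cite{BNT}. The lower bounds use reversibility \cite{Kelly} and the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}. The upper bounds follow the method of weak Poincar\'e inequalities \cite{RW01}. See \cite{Miclo}, \cite{CW} for Hardy inequalities and algebraic convergence of birth and death chains, and \cite{RW06} for functional inequalities on spaces of finite configurations. The main new ingredient is Lemma \ref{LeHardy}, in which customers of different ages are handled on different scales.

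Section two describes the model and Section three states the results. Section four contains five lemmas, from which the results are deduced in Section five.

\section{The setting: Erlang--Sevastyanov system}

Customers arrive at rate $\lambda_n$ when $n$ of them are present, and $\lambda_0>0$. Service starts at once. The service times are independent, with a distribution $G$ on $(0,\infty)$ of mean $m<\infty$. Put
\[
\bar G=1-G,\qquad \theta(ds)=m^{-1}\bar G(s)\,ds,\qquad H(t)=\theta(t,\infty).
\]
If $G$ has a density, the service intensity is $h=G'/\bar G$.

The state $X_t$ is the unordered collection of the elapsed service times, or \emph{ages}. It is a strong Markov process \cite{Davis}. For a state $x=(x^1,\dots,x^n)$, with all $\bar G(x^j)>0$, we write $n(x)=n$, and $x^{(-j)}$ is $x$ without $x^j$. The empty state is $\Delta_0$, and $n_t=n(X_t)$. We assume throughout that
\begin{equation}\label{pn}
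p_n=p_0\,\frac{m^n}{n!}\prod_{j<n}\lambda_j,\qquad n\ge0,
\end{equation}
can be normalised to a probability distribution. Note that $\lambda_{n-1}p_{n-1}=np_n/m$. Under Sevastyanov's distribution $\mu$ there are $n$ customers with probability $p_n$, and their ages are independent with law $\theta$. Denote
\[
p(I)=\sum_{j\in I}p_j,\qquad \bar p_n=\sum_{j\ge n}p_j,\qquad \bar n=\sum_n np_n\le\infty .
\]
With $\mu^x_t$ the law of $X_t$ given $X_0=x$, let
\[
d_x(t)=\|\mu_t^x-\mu\|_{TV}=2\sup_A|\mu^x_t(A)-\mu(A)|,\qquad d(t)=d_{\Delta_0}(t).
\]
Positive constants $c,C$ may change from line to line.

\section{Exact convergence rates: Main results}

A distribution on $[0,\infty)$ with tail $\phi>0$ is \emph{subexponential} if $P(\xi_1+\xi_2>t)\sim2\phi(t)$ for independent $\xi_1,\xi_2$ with this distribution. All regularly varying tails are of this kind.

\begin{Theorem}\label{Thm1}
Let $m\limsup_n\lambda_n/n<1$. No density of $G$ is assumed.

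(i) If $\bar G(t)=O(t^{-1-\beta})$ with $\beta>0$, then for all $x$ and $t\ge0$,
\[
d_x(t)\le C\,\frac{1+n(x)}{(1+t)^{\beta}}+2\sum_{j=1}^{n(x)}\frac{\bar G(x^j+t/2)}{\bar G(x^j)} .
\]

(ii) If $\theta$ is subexponential, then
\begin{equation}\label{exact}
\bar n<\infty\quad\mbox{and}\quad d_x(t)\sim 2\bar n\,H(t),\quad t\to\infty,\quad\mbox{for every } x.
\end{equation}
\end{Theorem}

\noindent{\em Remark 1.} Under (\ref{ash}) we have $\bar G(s+t)/\bar G(s)\le((1+s)/(1+s+t))^{C_0}$, so $m\le1/(C_0-1)$ if $C_0>1$. Hence $C_0>1+\Lambda$ implies
\begin{equation}\label{cor}
d_x(t)\le C\,\frac{1+\sum_j(1+x^j)^{r}}{(1+t)^{r}},\qquad 0<r\le C_0-1 .
\end{equation}
Both the rate and the condition are optimal. Indeed, for $h(t)=C_0/(1+t)$ part (ii) gives $d_x(t)\sim2\bar n\,t^{1-C_0}$. If in addition $\lambda_n=\Lambda n$ for $n\ge1$ and $C_0\le1+\Lambda$, then (\ref{pn}) cannot be normalised. This example also shows that the condition linking $k$ to $C_0$ in \cite[Remark 3]{Ve14}, which for small $\Lambda$ admits $k+1>C_0-1$, should be taken in the stronger form given in \cite{Ve17}.

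\medskip

For general arrival rates, assume that all $\lambda_n>0$. For an interval $I$ of positive integers, with $|I|$ elements, put $\ell_I=|I|^2/\max I$. For $0<\gamma\le1$ define
\[
R_n(\gamma)=\max\ \sum_I\frac{\max(\ell_I,\ell_I^{1/\gamma})}{p(I)},
\]
where the maximum is over all families of disjoint intervals $I\subset\{1,\dots,n\}$. For $\gamma=1$ the singletons are optimal by the Cauchy--Schwarz inequality, so
\[
R_n(\gamma)\ge R_n(1)=R_n:=\sum_{j=1}^n\frac1{jp_j}.
\]
Let $r(\gamma)\in[0,\infty]$ be the supremum of those $r>0$ for which
\begin{equation}\label{cond}
\sup_n\ \bar p_n^{\,1+1/r}R_n(\gamma)<\infty ,
\end{equation}
with $r(\gamma)=0$ if there are none.

\begin{Theorem}\label{Thm2}
Let all $\lambda_n>0$, and let (\ref{ash}) hold with some $C_0>0$.

(i) If $H(t)=t^{-\beta+o(1)}$ with $0<\beta<\infty$, then
\[
\kappa:=\sup\{r\ge0:\ d_x(t)=O(t^{-r})\mbox{ for every }x\}=\min\bigl(\beta,\ r(\beta\wedge1)\bigr).
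\]
The value is the same if only $x=\Delta_0$ is considered.

(ii) Let $H$ be regularly varying of index $-\beta<0$. For $\beta>1$, (\ref{exact}) holds if and only if $\bar p_n=o(H(\bar p_nR_n))$. For $\beta\le1$, it holds if $r(\beta)>\beta$ and fails if $r(\beta)<\beta$.

(iii) Let $r>1$. Then $d_x(t)=O(t^{-r})$ for every $x$ if and only if $\bar G(t)=O(t^{-1-r})$ and $\sup_n\bar p_n^{\,1+1/r}R_n<\infty$.
\end{Theorem}

\noindent{\em Remark 2.} Consider the critical rates $m\lambda_n=n-\alpha$ for large $n$, with $\alpha>0$. Then $p_n\asymp n^{-1-\alpha}$ and $R_n(\gamma)\asymp n^{\alpha+1/\gamma}$: use $\ell_I\le n$ for the upper bound and $I=(n/2,n]$ for the lower one. Thus $r(\gamma)=\alpha\gamma$ and
\[
\kappa=\min(\alpha,\ \beta,\ \alpha\beta).
\]
For $\alpha,\beta<1$ the two exponents multiply.

\medskip

It is natural to ask whether (\ref{ash}) can be omitted from Theorem \ref{Thm2}, as it was from Theorem \ref{Thm1}. It cannot.

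\begin{Proposition}\label{Prop}
Let all service times equal $1$. For every $r>0$ there are positive arrival rates with $\sup_n\bar p_n^{\,1+1/r}R_n<\infty$ such that $d(t)\ge t^{-r/2+o(1)}$ along a sequence $t\to\infty$.
\end{Proposition}

\noindent{\em Remark 3.} In this example $\Lambda=\infty$. We do not know whether (\ref{ash}) is needed when $\Lambda<\infty$. In the borderline case $r(\beta)=\beta\le1$ we obtain the exponent but do not decide (\ref{exact}).

\section{Reversibility, martingales, renewal and variance estimates}

Let $\tau_0$ be the hitting time of $\Delta_0$, let $T_0\le\tau_0$ be the time by which all initial customers have left, and let $B$ be the length of a busy period. Under $P_\mu$, given $n_0$, the residual service times are independent with law $\theta$, like the ages. Put
\[
a(t)=P_\mu(\tau_0>t),\qquad a_0(t)=P_\mu(T_0>t)=\sum_np_n\bigl(1-(1-H(t))^n\bigr).
\]
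Consider the states containing an age which exceeds $t$ and differs from all $x^j+t$. They have $\mu$-measure $a_0(t)$ and $\mu^x_t$-measure zero. Hence, if $H>0$,
\begin{equation}\label{lower}
d_x(t)\ge2a_0(t),\qquad a_0(t)/H(t)\to\bar n\quad(t\to\infty).
\end{equation}

The first lemma is essentially classical, cf.\ \cite{Kelly}. We prove it because the growth of $\lambda_n$ is unrestricted.

\begin{Lemma}\label{LeRev}
Under $P_\mu$ the process does not explode and is stationary. The law of the collection of service intervals meeting $[0,t]$ is invariant under the reflection $s\mapsto t-s$.
\end{Lemma}
{\bf Proof.} Describe a customer by its arrival time $s$ and service time $\sigma$. Given their number, the initial customers are independent with law $1(-\sigma<s\le0)\,ds\,G(d\sigma)/m$. Take $\sum_k(ds\,G(d\sigma))^{\otimes k}/k!$ as the reference measure on finite collections of intervals meeting $[0,t]$. On the event of no explosion, our collection has the density
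\[
p_0\exp\Bigl(-\int_0^t\lambda_{n_s}ds\Bigr)\prod_{j\ge0}\lambda_j^{U_j},
\]
where
\[
U_j=1(n_0>j)+\#\{\mbox{jumps }j\to j+1\}=1(n_t>j)+\#\{\mbox{jumps }j+1\to j\}.
\]
The reference measure and the density are both reflection invariant. If there is no explosion, this proves the invariance. It also proves stationarity, since the ages at time $t$ are then distributed as the residual times at $0$.

This applies to the system in which $\lambda_L$ is replaced by $0$. That system agrees with ours until level $L$ is reached. Counting its jumps $L-1\to L$, we get
\[
P_\mu\Bigl(\sup_{s\le t}n_s\ge L\Bigr)\le\bar p_L+tLp_L/m .
\]
Since $\liminf Lp_L=0$, there is no explosion. Lemma \ref{LeRev} is proved.

\medskip

Under (\ref{ash}), the residual time of a customer of age $x^j$ has a density at most $\bar G(s)\sup h/\bar G(x^j)$. Therefore
\begin{equation}\label{dom}
P_x(A)\le C(x)P_\mu(A)\quad\mbox{for events $A$ determined by $(n_t)_{t\ge0}$ and $T_0$}.
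\end{equation}
So in Theorem \ref{Thm2} there is no explosion from any state. In Theorem \ref{Thm1} this follows from $\Lambda<\infty$.

\begin{Lemma}\label{LeSlow}
Let all $\lambda_n>0$. Suppose that $\gamma=1$, or that $H(t)=t^{-\beta+o(1)}$ and $\beta<\gamma<1$. Then there is $c>0$ such that for all $n\ge1$ and $t=c\,\bar p_nR_n(\gamma)$,
\[
P_{\Delta_0}(n_t\ge n)\le\bar p_n/2,\qquad\mbox{and hence}\qquad d(t)\ge\bar p_n .
\]
\end{Lemma}
{\bf Proof.} {\bf 1.} Let $\Sigma_t$ be the collection of the \emph{total} service times of the customers present at time $t$. For a bounded function $f$ of it, constant on all sufficiently large collections, put
\[
Q(f)=E_\mu\,\lambda_{n_0}\int\bigl(f(\Sigma_0\cup\{\sigma\})-f(\Sigma_0)\bigr)^2G(d\sigma).
\]
Let $M^+$ be the sum of the jumps of $f(\Sigma_s)$ at the arrivals in $[0,t]$, minus its compensator. Then $E_\mu(M^+)^2=tQ(f)$. Let $M^-$ be the same functional of the reflected path. The compensator is the time integral of a function of $\Sigma_s$, so reflection preserves it, while departures become arrivals. Thus $f(\Sigma_t)-f(\Sigma_0)=M^+-M^-$, and by Lemma \ref{LeRev} its second moment is at most $4tQ(f)$. If $f$ vanishes on the empty collection and equals $1$ when there are at least $n$ customers, then
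\[
p_0P_{\Delta_0}(n_t\ge n)\le4tQ(f).
\]
It remains to find such an $f$ with $Q(f)\le C/R_n(\gamma)$.

Put $\rho_I=\max(\ell_I,\ell_I^{1/\gamma})/p(I)$. For each $I=\{u+1,\dots,v\}$ we shall construct $f_I$ with $Q(f_I)\le C/\rho_I$, equal to $0$ with at most $u$ customers and to $1$ with at least $v$. For disjoint intervals these functions never jump together. So $f=\sum\rho_If_I/R_n(\gamma)$, summed over a maximising family, is as required.

{\bf 2.} Write $w=|I|$ and $\ell=\ell_I=w^2/v\le w$. Linear interpolation in the number of customers gives $Q(f_I)\le p(I)/(m\ell)$. This suffices if $\gamma=1$ or if $\ell$ is bounded.

Otherwise let $K=\ell^{1/\gamma}$, and let $Z$ count the customers present whose service time exceeds $K$. Given that $j$ customers are present, $Z$ is binomial with parameters $j$ and
\[
q=m^{-1}\int_{(K,\infty)}\sigma\,G(d\sigma)=H(K)+K\bar G(K)/m .
\]
In particular $q\ell\ge\ell^{1-\beta/\gamma+o(1)}$ and $\bar G(K)\le mq/K$. Let $V$ be the point of $[j-w/4,\,j+w/4]$ nearest to $Z/q$. Put $f_I=\chi(V)$, where $\chi$ is $0$ up to $u+w/4$, is $1$ from $v-w/4$ on, and is linear in between. This $f_I$ has the required values for $j\le u$ and $j\ge v$.

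An arrival with $\sigma>K$ changes $V$ by at most $1/q$. Any other arrival changes it by at most $1$, and only if $|Z/q-j|>w/4-1$. For $j\le v$ and $w\ge8$, Bernstein's inequality bounds the probability of the latter event by $2e^{-cq\ell}$. So for large $\ell$,
\[
Q(f_I)\le\frac{vp(I)}m\,\frac4{w^2}\Bigl(\frac{\bar G(K)}{q^2}+2e^{-cq\ell}\Bigr)
\le Cp(I)\Bigl(\frac1{q\ell K}+e^{-cq\ell}\Bigr)\le\frac{Cp(I)}{\ell^{1/\gamma}} .
\]
Lemma \ref{LeSlow} is proved.

\medskip

Let $\phi$ be a subexponential tail. We use three standard facts \cite[Ch.~3]{FKZ}. First, $\phi(t+s)\sim\phi(t)$ for fixed $s$. Second, any tail asymptotic to $C\phi$ is subexponential. Third, for independent variables with tail $\phi$ and any $\epsilon>0$, Kesten's bound $P(\xi_1+\dots+\xi_k>t)\le C_\epsilon(1+\epsilon)^k\phi(t)$ holds. Write $\alpha*k(t)=\int_{[0,t]}k(t-s)\alpha(ds)$ for a measure $\alpha$ and a function $k$. Stochastic domination then gives the following.

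\smallskip
\noindent(S) {\em If a finite positive measure $\alpha$ has tail $O(\phi)$, then $\alpha*\phi=O(\phi)$. If also its mass is less than $1$, then $\sum_k\alpha^{*k}$ has tail $O(\phi)$.}
\smallskip

Let ${\cal A}$ be the class of finite signed measures $\alpha$ on $[0,\infty)$ with $|\alpha|(t,\infty)=O(\phi(t))$ and $|\alpha|(t,t+1]=o(\phi(t))$. For $\alpha\in{\cal A}$,
\begin{equation}\label{mid}
\lim_{A\to\infty}\limsup_{t\to\infty}\frac1{\phi(t)}\int_{(A,t]}\phi(t-s)\,|\alpha|(ds)=0 .
\end{equation}
Indeed, the interval $(t-A,t]$ contributes $o(\phi(t))$ to the integral. The interval $(A,t-A]$ contributes at most $CP(\xi_1>A,\,\xi_2>A,\,\xi_1+\xi_2>t)\sim2C\phi(A)\phi(t)$. Denote $\|k\|_\phi=\limsup_{t\to\infty}|k(t)|/\phi(t)$. By (\ref{mid}), for bounded $k=O(\phi)$,
\begin{equation}\label{norm}
\|\alpha*k\|_\phi\le|\alpha|[0,\infty)\,\|k\|_\phi,\qquad\alpha\in{\cal A}.
\end{equation}
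The next lemma is a variant of known renewal estimates, cf.\ \cite{Frenk}.

\begin{Lemma}\label{LeRen}
If $a=O(\phi)$, then $P(B>t)=o(\phi(t))$ and $\|d\|_\phi\le2\|a\|_\phi$. If also $P_x(\tau_0>t)=o(\phi(t))$, then $\|d_x\|_\phi\le2\|a\|_\phi$.
\end{Lemma}
{\bf Proof.} Let $F$ be the law of $\tau_0$ under $P_\mu$, and let $k(t)=P_{\Delta_0}(n_t=0)/p_0-1$. Decompose the path at its last visit to $\Delta_0$ before $t$, under $P_\mu$ and under $P_{\Delta_0}$. Busy periods start at time $s$ at rates $\lambda_0p_0$ and $\lambda_0p_0(1+k(s))$ respectively, and then evolve in the same way. This gives
\[
F(ds)=p_0\delta_0(ds)+p_0\lambda_0P(B>s)\,ds,\qquad F*(1+k)=1,\qquad d\le a+F*|k| .
\]
In particular $F*k=a$. By monotonicity, $p_0\lambda_0P(B>t)\le a(t-A)/A$ for every $A$. Hence $P(B>t)=o(\phi(t))$ and $F\in{\cal A}$. Together with (\ref{mid}), this yields $F*a=a+o(\phi)$.

The Laplace transform of $F$ equals $1$ at $z=0$, and $p_0(z+\lambda_0-\lambda_0Ee^{-zB})/z$ elsewhere. It has no zeros in ${\rm Re}\,z\ge0$, since $|z+\lambda_0|>\lambda_0$ there for $z\neq0$. By the Paley--Wiener theorem \cite[Ch.~2]{GLS}, a measure $p_0\delta_0+f(s)ds$, with $p_0\ne0$, $f\in L^1(R_+)$ and a transform without such zeros, has a convolution inverse of the same form. Restrict the inverse of $F$ to a long bounded interval. We obtain a measure $F'$ such that $W=\delta_0-F'*F$ belongs to ${\cal A}$ and has total variation at most $1/2$.

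Now $k-W*k=F'*a$, so $k=\sum_jW^{*j}*F'*a=O(\phi)$ by (S). The function $y=k-a$ satisfies $y-W*y=F'*(a-F*a)=o(\phi)$. By (\ref{norm}), $\|y\|_\phi\le\|y\|_\phi/2$, whence $k=a+o(\phi)$. Applying (\ref{norm}) to $F*|k|$ gives the bound for $d$. Finally,
\begin{equation}\label{dx}
d_x(t)\le2P_x(\tau_0>t)+E_x[d(t-\tau_0);\,\tau_0\le t],
\end{equation}
and (\ref{norm}) applies to the law of $\tau_0$ under $P_x$. Lemma \ref{LeRen} is proved.

\medskip

In the remaining two lemmas we assume (\ref{ash}) and fix $\gamma\in(0,1]$ with
\begin{equation}\label{mom}
\int(1+s)^\gamma\,\theta(ds)<\infty .
\end{equation}
Let $\Omega_K$ be the set of states, $\Delta_0$ included, with all ages less than $K$. Put
\[
\Gamma f(x)=\sum_jh(x^j)\bigl(f(x)-f(x^{(-j)})\bigr)^2,\qquad
\Theta(\eta)=\sum_{n\ge1:\ \bar p_n\ge\eta}p_nR_n(\gamma).
\]

\begin{Lemma}\label{LeHardy}
There is $C$ such that for all $1\le K<\infty$, $\eta>0$ and measurable $f$ with $|f|\le1$, $f(\Delta_0)=0$,
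\[
\int_{\Omega_K}f^2d\mu\le C\,(K+\Theta(\eta))\int_{\Omega_K}\Gamma f\,d\mu+\eta .
\]
\end{Lemma}
{\bf Proof.} {\bf 1.} Let $z=\theta[0,K)$, and let $\vartheta$ be $\theta$ conditioned on $[0,K)$. Denote by $f_j$ the restriction of $f$ to states with $j$ customers, and put
\[
\nabla_j=f_j(x^1,\dots,x^j)-f_{j-1}(x^1,\dots,x^{j-1}),\qquad D_j=j\int h(x^j)\nabla_j^2\,d\vartheta^{\otimes j}.
\]
Then $\int_{\Omega_K}\Gamma f\,d\mu=\sum_jp_jz^jD_j$. It suffices to prove that
\begin{equation}\label{level}
\int f_n^2\,d\vartheta^{\otimes n}\le CKD_n+CR_n(\gamma)\sum_{j\le n}p_jD_j .
\end{equation}
Indeed, multiply by $p_nz^n$, use $z^n\le z^j$, and sum over the $n$ with $\bar p_n\ge\eta$. The other levels have total mass less than $\eta$.

The Efron--Stein inequality \cite[Sec.~3.1]{BLM} bounds the variance of a function $g$ of independent variables by $\sum_iE(g-g_i)^2$, for any $g_i$ not depending on the $i$th variable. With (\ref{ash}), it gives
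\begin{equation}\label{ES}
{\rm Var}_{\vartheta^{\otimes n}}f_n\le n\int\nabla_n^2\,d\vartheta^{\otimes n}\le CKD_n .
\end{equation}
To estimate the mean of $f_n$, we build a configuration one customer at a time. Each customer enters with an age less than $1$. It receives a larger age only later, preferably at a level $j$ where $p_j$ is large.

{\bf 2.} Fix $n$. For $s\ge1$ put $b=b(s)=\lceil(1+s)^\gamma\rceil$, and cut the positive integers into the blocks $I_k=I_k(s)=(k^2b,(k+1)^2b]$, $k\ge0$. For $1\le i\le j\le n$, take $k\ge1$ with $i\in I_{k-1}$ and define
\[
w_{ij}(s)=\begin{cases}p(I_k\cap(j,\infty))/p(I_k)&\mbox{if }I_k\subset[1,n],\\ 1&\mbox{otherwise.}\end{cases}
\]
For $s<1$ put $w_{ij}(s)=0$. Let
\[
\psi=\frac{1_{[0,1)}}{\vartheta[0,1)},\qquad u_{ij}=\psi\int w_{ij}\,d\vartheta-w_{ij},\qquad
\nu_j=\bigotimes_{i=1}^j(1+u_{ij})\vartheta .
\]
Each $1+u_{ij}$ is a probability density with respect to $\vartheta$, and $1+u_{jj}=\psi$. Both $\sup\psi$ and $\int b\,d\vartheta$ are bounded uniformly in $K\ge1$, the latter by (\ref{mom}).

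{\bf 3.} Take $J\in\{j-1,j\}$ distinct indices $i\le j$. For each of them let $u_i$ be $u_{ij}$ or, if $i<j$, possibly $u_{i,j-1}$, and let $w_i$ be the corresponding function $w$. We claim that {\em the symmetrisation of $\bigotimes_i(1+u_i)$ has norm at most $C$ in $L^2(\vartheta^{\otimes J})$}. We may assume $J\ge1$.

If $j\in I_k(s)$, then $w_i(s)=0$ unless $i\in I_{k-1}\cup I_k$. For $k\ge1$ there are at most $4kb\le4\sqrt{jb}$ such indices, and for $k=0$ at most $j\le\sqrt{jb}$. Hence $\sum_iw_i\le4\sqrt{jb}$. The numbers $A_{ii'}=\int u_iu_{i'}\,d\vartheta$ are nonnegative, because $\psi$ and the $w_i$ have disjoint supports. Their sum is
\[
A=\int\Bigl(\sum_iu_i\Bigr)^2d\vartheta\le Cj\le2CJ .
\]
The squared norm in question is a permanent, as in \cite{HN}. Expand the product and use $J!/(J-l)!\ge(J/e)^l$ to get
\[
\frac1{J!}\sum_{\pi}\prod_i(1+A_{i\pi(i)})\le\sum_{l=0}^J\frac{(J-l)!}{J!}\,\frac{A^l}{l!}\le\exp(eA/J),
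\]
where $\pi$ runs over all permutations. The claim follows.

{\bf 4.} Pass from $\nu_{j-1}$ to $\nu_j$ as follows. First append a coordinate with law $\psi\vartheta$. Then replace $u_{i,j-1}$ by $u_{ij}$ for $i=1,\dots,j-1$ in turn. The first operation changes the integral of $f$ by an integral of $\nabla_j$. Since $\int(u_{ij}-u_{i,j-1})d\vartheta=0$, in each later change we may also replace $f_j$ by $\nabla_j$, with the $i$th coordinate placed last.

The function $\nabla_j$ is symmetric in its first $j-1$ variables. Let $g_j(s)$ be the norm of $\nabla_j(\cdot,s)$ in $L^2(\vartheta^{\otimes(j-1)})$. Step 3 gives
\[
|\nu_j(f_j)-\nu_{j-1}(f_{j-1})|\le C\int g_j\Bigl(\psi+\psi\int y_j\,d\vartheta+y_j\Bigr)d\vartheta,
\]
where $y_j=\sum_{i<j}(w_{i,j-1}-w_{ij})$ is a sum of nonnegative terms. We have $\int hg_j^2\,d\vartheta=D_j/j$ and $1/h(s)\le(1+s)/C_0$. By the Cauchy--Schwarz inequality, the right hand side is at most
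\[
C\,(D_j/j)^{1/2}\Bigl(1+\int(1+s)y_j^2(s)\,\vartheta(ds)\Bigr)^{1/2}.
\]
Sum over $j$, use $f_0=0$, and apply the same inequality again:
\begin{equation}\label{flow}
\nu_n(f_n)^2\le C\Bigl(R_n+\int(1+s)\sum_{j\le n}\frac{y_j^2(s)}{jp_j}\,\vartheta(ds)\Bigr)\sum_{j\le n}p_jD_j .
\end{equation}

Now $y_j(s)=|I_{k-1}|\,p_j/p(I_k)$ if $s\ge1$, $k\ge1$ and $j\in I_k\subset[1,n]$. Otherwise $y_j(s)=0$. For $j\in I_k$ we have $|I_{k-1}|^2/j\le4b$. Also $\ell_{I_k}\ge b\ge(1+s)^\gamma$. Therefore
\[
(1+s)\sum_{j\le n}\frac{y_j^2(s)}{jp_j}\le4b(s)\sum_{k:\ I_k\subset[1,n]}\frac{\ell_{I_k}^{1/\gamma}}{p(I_k)}\le4b(s)R_n(\gamma).
\]
So the bracket in (\ref{flow}) is at most $CR_n(\gamma)$. Finally, by step 3 with $J=j=n$,
\[
\Bigl(\nu_n(f_n)-\int f_n\,d\vartheta^{\otimes n}\Bigr)^2\le C\,{\rm Var}_{\vartheta^{\otimes n}}f_n .
\]
Together with (\ref{ES}), this gives (\ref{level}). Lemma \ref{LeHardy} is proved.

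\medskip

For $1\le K\le\infty$ let $\zeta_K$ be the first time $t\ge0$ with $X_t\notin\Omega_K\setminus\{\Delta_0\}$, so that $\zeta_\infty=\tau_0$. Put $v_K(t)=\int P_x(\zeta_K>t)^2\mu(dx)$.

\begin{Lemma}\label{LeEn}
For $t,\eta>0$ and finite $K'$ with $1\le K'\le K$,
\begin{gather}
v_K(2t)\le C\,\frac{K'+\Theta(\eta)}t\,v_K(t)+\eta+a_0(K')\,1(K'<K),\label{rec}\\
P_\mu(\zeta_K>2t)^2\le a(t)\,v_K(t).\label{CS}
\end{gather}
\end{Lemma}
{\bf Proof.} Let $u_t(x)=P_x(\zeta_K>t)$. Then $P_\mu(\zeta_K>2t)=E_\mu[u_t(X_t);\zeta_K>t]$, and (\ref{CS}) follows from the Cauchy--Schwarz inequality and stationarity.

The process $M_s=1(\zeta_K>s)\,u_{t+\delta-s}(X_s)$, $0\le s\le\delta$, is a bounded martingale. Before $\zeta_K$ it is continuous between the jumps of $X$. We have $E_\mu M_0^2=v_K(t+\delta)$ and $E_\mu M_\delta^2\le v_K(t)$. Keep only the jumps at departures in its quadratic variation, and compensate them. This gives
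\begin{align*}
v_K(t)-v_K(t+\delta)&\ge\int_0^\delta E_\mu[\Gamma u_{t+\delta-s}(X_s);\,\zeta_K>s]\,ds\\
&\ge\int_t^{t+\delta}E_\mu[\Gamma u_s(X_0);A_\delta]\,ds ,
\end{align*}
where $A_\delta$ is the event that the two-sided stationary process stays in $\Omega_K\setminus\{\Delta_0\}$ on $[-\delta,0]$. Sum over a partition of $[t,2t]$ into intervals of length $\delta$ and let $\delta\downarrow0$. Almost surely $A_\delta$ increases to $\{X_0\in\Omega_K\setminus\{\Delta_0\}\}$, so
\[
\int_t^{2t}\!\int_{\Omega_K}\Gamma u_s\,d\mu\,ds\le v_K(t).
\]
Now apply Lemma \ref{LeHardy} on $\Omega_{K'}$ to $u_s$. This function vanishes outside $\Omega_K$, and $\mu(\Omega_K\setminus\Omega_{K'})\le a_0(K')1(K'<K)$. Average over $s\in[t,2t]$ and use that $v_K$ is non-increasing to obtain (\ref{rec}). Lemma \ref{LeEn} is proved.

\section{Proofs of the main results}

\subsection*{Proof of Theorem \ref{Thm1}}

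\noindent{\bf 1.} Let $\phi(t)=(1+t)^{-\beta}$ in case (i) and $\phi=H$ in case (ii). In both cases $H=O(\phi)$. Choose $b_0,b>0$ with $\lambda_n\le b_0+bn$ and $bm<1$. Let $\hat X$ be the system with arrival rates $b_0+bn$ and the same initial customers. By thinning its arrivals, we realise the customers of $X$ as a subset of those of $\hat X$.

In $\hat X$, immigrants arrive at rate $b_0$ and each customer gives birth at rate $b$ while in service. Let $S$ be the lifetime of the family founded by one new customer. The probability $P(S>s)$ is at most the mean family size at time $s$. That mean equals $\sum_{k\ge0}b^k\bar G^{*(k+1)}(s)$, with convolutions of functions. By (S),
\begin{equation}\label{fam}
\int_t^\infty P(S>s)\,ds\le m\sum_{k\ge0}(bm)^k\theta^{*(k+1)}(t,\infty)\le C\phi(t).
\end{equation}

\noindent{\bf 2.} Condition on the collection $y$ of the $n$ initial residual times, whose maximum is $T_0$. Enlarge $\hat X$ by keeping all initial customers until $T_0$ and by starting the immigration at time $-\infty$. Children of the initial customers found families at rate $bn$ on $[0,T_0]$. These families are extinct by a time $T_0+V$, where $V\ge0$ and $P(V>t)\le Cn\phi(t)$ by (\ref{fam}).

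The immigrant families form an independent stationary $M/G/\infty$ system with service time $S$. Let $\hat\tau$ be the time it takes to become empty, counted from $T_0+V$. By stationarity $\hat\tau$ is independent of $V$. The largest residual lifetime $Y$ in this stationary system satisfies $P(Y=0)>0$ and $P(Y>t)\le C\phi(t)$. Wait until the families now present have died, then until those which arrived meanwhile have died, and so on. Given the earlier waiting times, each one is stochastically at most $Y$. So $\hat\tau$ is dominated by a sum of independent copies of $Y$ stopped at the first zero, and has tail $O(\phi)$ by (S). Since $\tau_0\le T_0+V+\hat\tau$, one more use of (S) gives
\begin{equation}\label{after}
P(\tau_0>T_0+t\mid y)\le C(1+n)\phi(t).
\end{equation}

\noindent{\bf 3.} Put $\alpha(ds)=E_\mu[1+n_0;\,T_0\in ds]$. The $p_n$ decay geometrically, so $\bar n<\infty$ and $\alpha\le\delta_0+C\theta$. By (\ref{after}) and (S), $a\le a_0+C\alpha*\phi=O(\phi)$. Hence $d=O(\phi)$ by Lemma \ref{LeRen}. Since $d$ is non-increasing, (\ref{dx}) and (\ref{after}) yield
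\[
d_x(t)\le2P_x(\tau_0>3t/4)+d(t/4)\le2P_x(T_0>t/2)+C(1+n(x))\phi(t/4).
\]
This proves (i).

\medskip
\noindent{\bf 4.} Let $\phi=H$. Step 3 and Lemma \ref{LeRen} apply to $\hat X$ as well, so its busy period $\hat B$ has tail $o(H)$. Fix $y$. As $G$ has unbounded support, with positive probability a busy period of $\hat X$ contains at time $1$ at least $n$ customers with residual times exceeding $\max y$. The branching system is monotone in its initial customers. Therefore
\[
P(\tau_0>t\mid y)\le C(y)P(\hat B>t+1)=o(H(t)).
\]
By (\ref{after}) and dominated convergence, $P_\mu(T_0\le A,\,\tau_0>t)=o(H(t))$ for each $A$. Also
\[
P_\mu(A<T_0\le t<\tau_0)\le C\int_{(A,t]}H(t-s)\,\alpha(ds),
\]
and $\alpha\in{\cal A}$. So (\ref{mid}) gives $a=a_0+o(H)\sim\bar nH$.

Next, $\bar G(t)\le mH(t-A)/A$ for every $A$, whence $P_x(T_0>t)=o(H(t))$. Thus the law of $T_0$ under $P_x$ is in ${\cal A}$, and the same splitting shows that $P_x(\tau_0>t)=o(H(t))$. Lemma \ref{LeRen} and (\ref{lower}) now give (\ref{exact}). Theorem \ref{Thm1} is proved.

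\subsection*{Proof of Theorem \ref{Thm2}}

\noindent{\bf 1.} We first record three facts about (\ref{cond}). Comparison with an integral gives, for any $r>0$,
\begin{equation}\label{sum}
\sum_{n:\ \bar p_n\ge\eta}p_n\,\bar p_n^{\,-1-1/r}\le(1+r)\eta^{-1/r}.
\end{equation}
So (\ref{cond}) implies $\Theta(\eta)\le C\eta^{-1/r}$.

Second, the interval $(n,2n]$ shows that $R_{2n}(\gamma)\ge(n/2)^{1/\gamma}/\bar p_n$. Under (\ref{cond}), the numbers $z_n=n^{r/\gamma}\bar p_n$ therefore satisfy $z_{2n}^{1+1/r}\le Cz_n$. They are thus bounded along the powers of two, and
\begin{equation}\label{tail}
\bar p_n=O(n^{-r/\gamma}).
\end{equation}

Third, let $\gamma<\gamma'\le1$. For every $I\subset[1,n]$ we have $\max(1,\ell_I)^{1/\gamma'}\le R_n(\gamma')$. Hence $R_n(\gamma')\le R_n(\gamma)\le R_n(\gamma')^{\gamma'/\gamma}$, which gives
\[
1+\frac1{r(\gamma')}\le1+\frac1{r(\gamma)}\le\frac{\gamma'}\gamma\Bigl(1+\frac1{r(\gamma')}\Bigr).
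\]
So $r(\gamma)$ is continuous as a function with values in $[0,\infty]$.

\medskip
\noindent{\bf 2.} Let (\ref{mom}) hold, and let $\phi$ be a regularly varying tail such that
\begin{equation}\label{hyp}
a_0=O(\phi),\qquad\Theta(\phi(t))=O(t).
\end{equation}
Take $K=\infty$, $K'=\epsilon t$ and $\eta=\phi(\epsilon t)$ in (\ref{rec}). For large $t$ we get $v_\infty(2t)\le C\epsilon v_\infty(t)+C\phi(\epsilon t)$. If $\epsilon$ is small and fixed, the ratio $y=v_\infty/\phi$ eventually satisfies $y(2t)\le y(t)/2+C$. Hence $v_\infty=O(\phi)$. By (\ref{CS}), the ratio $\tilde y=a/\phi$ satisfies $\tilde y(2t)^2\le C\tilde y(t)$, so $a=O(\phi)$. Lemma \ref{LeRen}, (\ref{dom}) and (\ref{dx}) now give $d_x=O(\phi)$ for every $x$.

\medskip
\noindent{\bf 3.} We prove (i) and (iii). Suppose that $d(t)=O(t^{-r})$ with $r>0$. Then $H(t)=O(t^{-r})$ by (\ref{lower}), and $\bar G(t)=O(t^{-1-r})$ by monotonicity. For every $\gamma$ allowed in Lemma \ref{LeSlow} we get $\bar p_n\le C(\bar p_nR_n(\gamma))^{-r}$, which is (\ref{cond}). This proves necessity in (iii). With the continuity of $r(\gamma)$, it also gives $r\le\min(\beta,r(\beta\wedge1))$ in (i).

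Conversely, let $0<r<\min(\beta,r(\beta\wedge1))$. Choose $\gamma\le1$ with $\gamma<\beta$ and $r<r(\gamma)$. Then (\ref{mom}) and (\ref{cond}) hold. Choose $\alpha\le1$ with $r/\beta<\alpha<r/\gamma$. By (\ref{tail}),
\[
a_0(t)\le\sum_np_n\min(1,nH(t))\le H(t)^\alpha\sum_nn^\alpha p_n=O(t^{-r}).
\]
So (\ref{hyp}) holds with $\phi(t)=(1+t)^{-r}$, and (i) follows. For sufficiency in (iii) take $\gamma=1$. Then (\ref{mom}) holds, $\bar n<\infty$ by (\ref{tail}), and $a_0\le\bar nH$. So step 2 applies again.

\medskip
\noindent{\bf 4.} We turn to the negative statements in (ii). The one for $\beta\le1$ follows from (i). Let $\beta>1$ and $\bar n<\infty$, and suppose that $\bar p_n\ge cH(\bar p_nR_n)$ along a subsequence. Along it, the time $t$ of Lemma \ref{LeSlow} with $\gamma=1$ tends to infinity, and $\bar p_n\ge c'H(t)$. Compare the two measures on the states which have at least $n$ customers or an age exceeding $t$. This gives
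\[
d(t)\ge\bar p_n+2\sum_{j<n}p_j\bigl(1-(1-H(t))^j\bigr)\ge(c'+2\bar n+o(1))H(t).
\]
So (\ref{exact}) fails.

\medskip
\noindent{\bf 5.} Under either sufficient condition in (ii), we claim that there is $\gamma$ satisfying (\ref{mom}) and
\begin{equation}\label{small}
\bar n<\infty,\qquad\Theta(\epsilon H(t))=o(t)\quad\mbox{for every }\epsilon>0 .
\end{equation}
If $\beta\le1$, then (\ref{cond}) holds with some $\gamma<\beta<r$, and step 1 gives the claim.

If $\beta>1$, take $\gamma=1$. Then (\ref{cond}) holds for $1<r<\beta$, so $\bar n<\infty$. By regular variation there are $C,\alpha>0$ with $H(s)\le C(t/s)^\alpha H(t)$ for $0<s\le t$. Put $t_n=\bar p_nR_n$ and $\eta=\epsilon H(t)$, and fix $\delta<\epsilon$. For all but finitely many $n$ we have $\bar p_n\le\delta H(t_n)$. If also $\bar p_n\ge\eta$, then $H(t_n)/H(t)\ge\epsilon\bar p_n/(\delta\eta)>1$, whence
\[
t_n\le t\,\bigl(C\delta\eta/(\epsilon\bar p_n)\bigr)^{1/\alpha}.
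\]
Since $p_nR_n=t_np_n/\bar p_n$, (\ref{sum}) gives $\limsup_t\Theta(\eta)/t\le(1+\alpha)(C\delta/\epsilon)^{1/\alpha}$. Let $\delta\to0$.

\medskip
\noindent{\bf 6.} By (\ref{small}) and step 2, both $v_\infty$ and $a$ are $O(H)$. Take $K=K'=\epsilon t$ and $\eta=\epsilon H(t)$ in (\ref{rec}). As $v_K\le v_\infty$, we obtain $v_{\epsilon t}(2t)\le C\epsilon H(t)$ for large $t$, with $C$ independent of $\epsilon$. By (\ref{CS}), $P_\mu(\zeta_{\epsilon t}>4t)\le C\sqrt\epsilon\,H(t)$. Rescaling $t$, we get for every $\delta>0$
\begin{equation}\label{nolong}
\lim_{\epsilon\to0}\limsup_{t\to\infty}P_\mu(\zeta_{\epsilon t}>\delta t)/H(t)=0 .
\end{equation}

\noindent{\bf 7.} Fix $\epsilon$. Call a customer \emph{long} if its service time exceeds $\epsilon t$. Let $Z$ be the number of long customers at time $0$, and $\Xi$ the number present at some moment of $[0,t]$. We show that $P_\mu(\Xi\ge2)=o(H(t))$.

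Note that $t\bar G(\epsilon t)=O(H(t))$. Given $n_0$, the variable $Z$ is binomial with success probability $H(\epsilon t)+\epsilon t\bar G(\epsilon t)/m=O(H(t))$. Since $\bar n<\infty$, dominated convergence gives $P_\mu(Z\ge2)=o(H(t))$.

If $Z\le1$ and $\Xi\ge2$, a long customer arrives in $[0,t]$ either while another is present or after another has left. Let $\Phi_t(x)$ be the probability, starting from $x$, of a long arrival by time $t$. By stationarity, the mean of the sum of $\Phi_t(X_s)$ over the long departures $s\le t$ is
\[
t\int\sum_jh(x^j)1(x^j>\epsilon t)\,\Phi_t(x^{(-j)})\,\mu(dx)=t\bar G(\epsilon t)\,E_\mu\lambda_{n_0}\Phi_t(X_0).
\]
Hence
\[
P_\mu(Z\le1,\,\Xi\ge2)\le t\bar G(\epsilon t)\,E_\mu\lambda_{n_0}\bigl(1(Z\ge1)+\Phi_t(X_0)\bigr).
\]
Here $E_\mu\lambda_{n_0}=\bar n/m<\infty$, $P_\mu(Z\ge1)\to0$ and $E_\mu\Phi_t(X_0)\le t\bar G(\epsilon t)\bar n/m\to0$. So the last expectation tends to zero, as required.

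\medskip
\noindent{\bf 8.} Let $\delta<1/2$ and suppose $\tau_0>t$. Outside an event of probability at most $2P_\mu(\zeta_{\epsilon t}>\delta t)$, a long customer is present at some moment of $[0,\delta t]$, and one at some moment of $[(1-\delta)t,t]$. If $\Xi\le1$, this is a single customer, present throughout $[\delta t,(1-\delta)t]$. Thus
\[
a(t)\le a_0((1-2\delta)t)+2P_\mu(\zeta_{\epsilon t}>\delta t)+P_\mu(\Xi\ge2).
\]
Divide by $H(t)$ and let $t\to\infty$, then $\epsilon\to0$, then $\delta\to0$. By (\ref{nolong}), step 7 and $a\ge a_0$, we find $a\sim a_0\sim\bar nH$. By (\ref{dom}),
\[
P_x(\tau_0>t)\le P_x(T_0>t)+C(x)(a(t)-a_0(t))=o(H(t)).
\]
Lemma \ref{LeRen} and (\ref{lower}) give (\ref{exact}). Theorem \ref{Thm2} is proved.

\subsection*{Proof of Proposition \ref{Prop}}

Let $L_k=2^{3^k}$, and choose the rates so that $p_{2k}=cL_k^{-r}$ and $p_{2k-1}=cL_k^{-r-1}$. Then $\bar p_{2k-1}\le CL_k^{-r}$ and $R_{2k}\le CL_k^{r+1}$, so $\bar p_n^{\,1+1/r}R_n$ is bounded.

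Put $n=2k$, $L=L_k$ and $t=L^2/n^6$, and let $k\to\infty$. We have $\lambda:=\lambda_{n-1}=nL$ and $\lambda_n\le(n+1)L^{-3}$. Start from $\mu$ conditioned on $n_0=n$. The residual times $U_1,\dots,U_n$ are independent and uniform on $(0,1)$. Since $t\lambda_n\to0$, with probability tending to one there is no jump $n\to n+1$ by time $t$. Until such a jump, or until two of the $n$ servers are vacant at once, these servers behave as independent ones. Each alternates unit services with exponential vacancies of rate $\lambda$.

Let $S^i_j$ be the total length of the first $j$ vacancies of server $i$. By Kolmogorov's inequality, $|S^i_j-j/\lambda|\le n^{-3}$ for all $i\le n$ and $j\le t+1$, except with probability at most $n^7(t+1)/\lambda^2\to0$. On this event, each vacancy of server $i$ beginning by time $t$ lies within $\delta=n^{-3}+1/\lambda$ of the lattice $U_i+(1+1/\lambda)\mathbb Z$. Two of these lattices come within $2\delta$ of each other with probability $O(n^2\delta)\to0$.

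Hence $P_\mu(n_t=0\mid n_0=n)\to0$. By Lemma \ref{LeRev}, $P_{\Delta_0}(n_t=n)=o(p_n)$. So $d(t)\ge p_n=t^{-r/2+o(1)}$ for large $k$. Proposition \ref{Prop} is proved.

\medskip
\noindent{\em Remark 4.} The bound (\ref{cor}) extends to intensities $\lambda(x)$ and $h_j(x)$ which depend on the whole collection of ages and are bounded for each $n(x)$. It suffices that $\lambda(\Delta_0)>0$, $\lambda(x)\le b_0+bn(x)$ and $h_j(x)\ge C_0/(1+x^j)$, with $C_0>1+b$. Such a system is dominated by $\hat X$ with $\bar G(t)=(1+t)^{-C_0}$. So (\ref{after}) holds for the residual times in $\hat X$, and $B$ is stochastically at most $\hat B$. A stationary law then exists by regeneration, and $a(t)\le C\int_t^\infty P(\hat B>s)\,ds=O(t^{1-C_0})$. Lemma \ref{LeRen} uses only regeneration at $\Delta_0$, so the proof of Theorem \ref{Thm1}(i) concludes as before.

\end{document}
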